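\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ttt}{{\mathbb T}}
\newcommand{\rr}{{\mathbb R}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\sss}{{\mathbb S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\half}{\tfrac12}
\newcommand{\wL}{\widetilde{L}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\hs}{\hat{s}}

\title{Uncountably many groups of type $FP$\\ via coverings of a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Leary's two main theorems on the generalized
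Bestvina-Brady groups $G_L(S)$, which imply that there are uncountably
many groups of type $FP$.  Each $G_L(S)$ acts freely cocompactly on a
complex that is, up to homotopy, an ordinary covering space of a wedge
of copies of $L$, and both theorems can be read off from this.  We use
no CAT(0) geometry, Morse theory or small cancellation theory.
\end{abstract}

\section{Introduction}

A group $G$ is of type $F$ if it acts freely, with finitely many orbits
of cells, on a contractible CW-complex.  Asking only that the complex
be acyclic over a ring $R$ gives the property $FH(R)$.  This in turn
implies $FP(R)$, the existence of a finite resolution of $R$ by
finitely generated projective $RG$-modules.  Type $FP$ means type
$FP(\zz)$.

Groups of type $F$ are finitely presented, so they are countable in
number.  Bestvina and Brady~\cite{BB} found groups of type $FP$ that
are not finitely presented, among the groups $BB_L$ that they attached
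to finite flag complexes $L$.  Leary~\cite{leary} then showed that
there are uncountably many groups of type $FP$.  His examples are
groups $G_L(S)$ that depend on a finite connected flag complex $L$ and
a set $S\subseteq\zz$, with $G_L(\zz)=BB_L$.  We reprove his two main
theorems, for the same groups and in the same generality.

The first theorem refers to the following presentations.  Let $\Gamma$
be a finite set of directed edge loops that normally generates
$\pi_1(L)$.  For a directed edge loop $\gamma=(a_1,\ldots,a_p)$ and
$n\in\zz$, write $\gamma^{[n]}$ for the word $a_1^na_2^n\cdots a_p^n$.

\begin{definition}
For $0\in S\subseteq\zz$, the presentation $P_L(\Gamma,S)$ has one
generator for each directed edge of $L$, and three kinds of relation:
\begin{itemize}
\item (edge relations) $a\overline a=1$, where $\overline a$ is the
reverse of $a$;
\item (triangle relations) $abc=1=a^{-1}b^{-1}c^{-1}$, for $(a,b,c)$ a
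directed triangle;
\item (long cycle relations) $\gamma^{[n]}=1$, for $\gamma\in\Gamma$
and $n\in S-\{0\}$.
\end{itemize}
\end{definition}

\begin{theorem}[{\cite[theorem~1.2]{leary}}]\label{thma}
Suppose that $L$ is a finite connected flag complex with
$\pi_1(L)\neq1$.
\begin{enumerate}
\item As $S$ varies, the groups $G_L(S)$ fall into $2^{\aleph_0}$
isomorphism classes.
\item If $0\in S$ then $P_L(\Gamma,S)$ presents $G_L(S)$, whichever
$\Gamma$ is chosen.
\item $G_L(S)$ has a finite presentation exactly when $S$ is finite.
\item $G_L(S)$ embeds in a finitely presented group exactly when $S$ is
recursively enumerable.
\end{enumerate}
\end{theorem}

The second theorem is \cite[theorem~1.3]{leary}, with condition~(e)
added.  The extra condition shows that the hypothesis on $\pi_1(L)$
in~(d) is redundant.

\begin{theorem}\label{thmb}
Suppose that $L$ is a finite connected flag complex with universal
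cover $\wL$, that $R$ is a non-zero ring, and that $S_0\subseteq\zz$ is
infinite with infinite complement.  These conditions are equivalent:
\begin{itemize}
\item[(a)] both $L$ and $\wL$ are $R$-acyclic;
\item[(b)] every $G_L(S)$ is of type $FH(R)$;
\item[(c)] every $G_L(S)$ is of type $FP(R)$;
\item[(d)] both $\pi_1(L)$ and $G_L(S_0)$ are of type $FP(R)$;
\item[(e)] $G_L(S_0)$ is of type $FP(R)$.
\end{itemize}
For each $d\geq2$ they remain equivalent when `$R$-acyclic', $FH(R)$
and $FP(R)$ are replaced by `$(d-1)$-$R$-acyclic', $FH_d(R)$ and
$FP_d(R)$.
\end{theorem}

The presentation complex of Higman's four-generator group is acyclic
and aspherical but not simply-connected~\cite{DV,BDH}.  Taking $L$ to
be a flag triangulation of it gives $2^{\aleph_0}$ groups of type $FP$.

Leary's proof constructs a branched cover of a cubical complex for each
$S$ and shows that it is CAT(0), with a separate argument when $L$ has
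local cut points.  It then applies Bestvina-Brady Morse theory,
geodesic retractions and K.~S.~Brown's finiteness criterion to this
cover.  A second route to uncountably many groups of type $FP$ was
found by T.~Brown and Leary~\cite{BL}.  It uses graphical small
cancellation theory and needs a specially constructed 2-complex as
input, so it reaches $G_L(S)$ only for certain 2-dimensional $L$.  The
recent embedding theorems of Bartholdi and Mikhailov~\cite{BM} yield
uncountably many groups of type $FP_\infty$, but do not address type
$FP$ or the groups $G_L(S)$.

Our proof has two steps.  The first does not involve $S$: a level set
in the universal cover of the Salvetti complex is a wedge of copies
of~$L$, up to homotopy, and the summands are given by an explicit
formula.  The second is covering space theory.  The group $G_L(S)$ acts
freely cocompactly on the cover that unwraps those summands whose
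height is not in~$S$, and this cover is a wedge of copies of $L$
and~$\wL$.  Apart from textbook topology and homological algebra, the
proofs of the two theorems use only the normal form for right-angled
Artin groups and, for part~4 of Theorem~\ref{thma}, Higman's embedding
theorem.  No result of \cite{BB} or~\cite{leary} is assumed.

Much of the material has antecedents.  Level sets, sheets and shadows
come from~\cite{BB}, and the homotopy type found in the first step is
that of \cite[theorem~8.6]{BB}.  We reach it through a poset of cosets,
of the kind used by Harlander and Meinert~\cite{HM} and by Meier,
Meinert and VanWyk~\cite{MMV}.  Adding chambers in order of length is
Davis's method for Coxeter groups~\cite[chapter~8]{davis}, and Abbott,
Genevois and Mart\'{\i}nez-Pedroza~\cite{AGM} prove related wedge
decompositions for complexes of hyperplanes.  Our definition of
$G_L(S)$ is implicit in \cite[section~14]{leary}.  The edge and
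triangle relations go back to~\cite{DL,howie}, and the passage from
Corollary~\ref{correl} to Theorem~\ref{thma} is Leary's.  What we add
is the second step, which removes the need to know anything about the
geometry of a branched cover, and a short proof of the first step in
the form that the second requires.

The paper is arranged as follows.  Section~\ref{secback} collects
standard facts.  Section~\ref{secdef} defines $G_L(S)$ and states
Theorem~\ref{thmwedge}, whose proof occupies Sections
\ref{seccosets}--\ref{seccover}.  Theorems \ref{thmb} and~\ref{thma}
are deduced in Sections \ref{secfin} and~\ref{secpres}.
Section~\ref{secbranch} checks that our definition agrees with Leary's,
and Section~\ref{secclose} contains some remarks.

\section{Finiteness properties and carriers}\label{secback}

A space is $k$-$R$-acyclic if its reduced homology with coefficients in
$R$ vanishes in degrees at most $k$.  A group $G$ is of type $FH_d(R)$
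if some $(d-1)$-$R$-acyclic free $G$-CW-complex has finitely many
orbits of cells.  It is of type $FP_d(R)$ if $R$ has a projective
$RG$-resolution that is finitely generated in degrees at most $d$.
Passing to cellular chains shows that $FH(R)$ implies $FP(R)$ and that
$FH_d(R)$ implies $FP_d(R)$.

\begin{lemma}\label{lemfg}
Let $k\geq1$, let $G$ be of type $FP_{k+1}(R)$, and let $E$ be a
$(k-1)$-$R$-acyclic free $G$-CW-complex with finitely many orbits of
cells.  Then $H_k(E;R)$ is a finitely generated $RG$-module.
\end{lemma}

\begin{proof}
The cellular chains $C_k\to\cdots\to C_0\to R\to0$ form a partial
resolution by finitely generated free modules.  By Schanuel's lemma the
kernel of $C_k\to C_{k-1}$ is finitely
generated~\cite[VIII.4.3]{brown}, and $H_k(E;R)$ is a quotient of it.
\end{proof}

The next statement is the usual carrier lemma; compare
\cite[lemma~10.1]{bjorner}.

\begin{lemma}\label{lemcarrier}
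Suppose that each closed cell $e$ of a regular CW-complex $K$ is
assigned a contractible subspace $Z(e)$ of a space $Z$, with
$Z(e')\subseteq Z(e)$ whenever $e'\subseteq e$.  Then some map $K\to Z$
sends each $e$ into $Z(e)$, and any two such maps are homotopic.
\end{lemma}

\begin{proof}
Build the map, or the homotopy, by induction over skeleta.  Each step
extends a map from a sphere into some $Z(e)$ over a ball.
\end{proof}

We also use the gluing lemma~\cite[7.5.7]{rbrown}.  It says that a map
$K_1\cup K_2\to K_1'\cup K_2'$ between unions of subcomplexes is a
homotopy equivalence if it restricts to homotopy equivalences
$K_1\to K_1'$, $K_2\to K_2'$ and $K_1\cap K_2\to K_1'\cap K_2'$.

\section{The construction of $G_L(S)$}\label{secdef}

From now on $L$ is a finite connected flag complex with vertex set $V$.
Simplices are non-empty.  We realize $L$ in $\rr^V$, with $V$ as the
standard basis, so that the coordinates of each $x\in L$ sum to~$1$.
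A simplex $\sigma$ spans a subspace $\rr^\sigma\subseteq\rr^V$, whose
image in $\rr^V/\zz^V$ is a torus $\ttt^\sigma$.  The Salvetti complex
$\ttt_L$ is the union of these tori.  Let $l:\ttt_L\to\rr/\zz$ be the
sum of the coordinates, and put
\[Y=l^{-1}(\half),\qquad Y^\sigma=Y\cap\ttt^\sigma.\]
Then $Y$ is a finite CW-complex whose cells are slices of the cubes of
$\ttt_L$, and $Y^\sigma$ is a torus of dimension $\dim\sigma$.  For
$n\in\zz$ define
\[s_n:L\to Y,\qquad s_n(x)=(\half-n)\,x \bmod \zz^V.\]
Since $s_n(\sigma)\subseteq Y^\sigma$ and $L$ is connected, $Y$ is
connected.

\begin{definition}\label{defgroup}
For $S\subseteq\zz$, let $N_S$ be the normal subgroup of $\pi_1(Y)$
generated by the conjugacy classes of the loops $s_n\circ\gamma$, where
$n\in S$ and $\gamma$ is a loop in $L$.  Put $G_L(S)=\pi_1(Y)/N_S$, and
let $\rho:Y_S\to Y$ be the covering with fundamental group $N_S$.
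\end{definition}

The group $G_L(S)$ acts freely on $Y_S$, with finitely many orbits of
cells.  Pulling back along $s_n$ gives a covering of $L$, usually
disconnected:
\[\cL_n=\{(x,y)\in L\times Y_S : s_n(x)=\rho(y)\}.\]
The group acts on $\cL_n$ through the second coordinate, and the
projection $\cL_n\to Y_S$ is equivariant.

\begin{theorem}\label{thmwedge}
Let $S$ be any subset of $\zz$.
\begin{enumerate}
\item Each component of $\cL_n$ is isomorphic, as a covering of $L$, to
$L$ if $n\in S$ and to $\wL$ if $n\notin S$.
\item $Y_S$ is homotopy equivalent to the wedge of all the components
of all the $\cL_n$.  For each ring $R$ and each $k\geq1$ the
projections induce an isomorphism of $RG_L(S)$-modules
\[\bigoplus_{n\in\zz}H_k(\cL_n;R)\cong H_k(Y_S;R).\]
\end{enumerate}
\end{theorem}

\section{Cosets in right-angled Artin groups}\label{seccosets}

The fundamental group of $\ttt_L$ is the right-angled Artin group $A$,
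generated by $V$ subject to the relations that adjacent vertices
commute.  Let $A_\sigma$ be the subgroup generated by a simplex
$\sigma$.  Abelianizing $A$ shows that $A_\sigma\cong\zz^\sigma$, and
that $A_\sigma\leq A_\tau$ only if $\sigma\subseteq\tau$.

We recall the normal form theorem~\cite{servatius,green,hermiller}.  A
word in $V^{\pm1}$ is a shortest representative of an element of $A$ if
and only if it has no subword $v^{\epsilon}wv^{-\epsilon}$, with
$\epsilon=\pm1$, in which the (possibly empty) word $w$ involves only
vertices adjacent to $v$.  Two shortest words for the same element
differ by a sequence of swaps of consecutive letters whose vertices are
adjacent.

For $g\neq1$, let $D(g)$ be the set of $v\in V$ such that some shortest
word for $g$ ends in $v^{\pm1}$.

\begin{lemma}\label{lemdescent}
$D(g)$ is a simplex.  If a simplex $\sigma$ meets $D(g)$, then
$gA_\sigma$ contains an element shorter than $g$.  Otherwise all other
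elements of $gA_\sigma$ are longer than $g$.
\end{lemma}

\begin{proof}
If $u$ and $v$ are distinct and not adjacent, swaps do not change the
subsequence formed by the letters $u^{\pm1}$, $v^{\pm1}$, so $u$ and
$v$ cannot both lie in $D(g)$.  As $L$ is flag, $D(g)$ is a simplex.
If $\sigma$ meets $D(g)$, delete the last letter of a suitable shortest
word.  If it does not, follow a shortest word for $g$ by
$\prod_{v\in\sigma}v^{k_v}$.  A forbidden subword would have to
straddle the two parts.  Its first letter would then come from $\sigma$
and could be swapped to the end of the first part, which is impossible.
So the whole word is shortest.
\end{proof}

Let $\cC$ be the set of all cosets $gA_\sigma$, ordered by inclusion,
and let $|\cC|$ be the simplicial complex of chains in $\cC$.  The
cosets that contain a given $g\in A$ form a copy of the poset of
simplices of $L$.  They therefore span a copy $L_g$ of the barycentric
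subdivision of $L$, and we write $i_g:L\to L_g\subseteq|\cC|$ for the
resulting embedding.

\begin{proposition}\label{propshell}
There is a complex $W$, obtained from $L\times A$ by adding a base
vertex and joining it by one edge to each $L\times\{g\}$, and a
homotopy equivalence $W\to|\cC|$ that restricts to $i_g$ on each
$L\times\{g\}$.
\end{proposition}

\begin{proof}
List $A$ as $g_0=1,g_1,g_2,\ldots$ in order of non-decreasing length,
and put $K_j=L_{g_0}\cup\cdots\cup L_{g_j}$.  A chain lies in $L_g$ if
and only if its smallest coset contains $g$, so the $K_j$ exhaust
$|\cC|$.  Let $j\geq1$ and $D=D(g_j)$.  By Lemma~\ref{lemdescent},
$g_jA_\sigma$ contains some $g_i$ with $i<j$ if and only if $\sigma$
meets $D$.  Hence $K_{j-1}\cap L_{g_j}$ is the realization of the poset
of simplices that meet $D$.  This is contractible, because comparable
order-preserving maps are homotopic and
$\sigma\supseteq\sigma\cap D\subseteq D$.

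Now build subcomplexes $W_j$ of $W$ and homotopy equivalences
$W_j\to K_j$ by induction.  For $W_0$ take $L\times\{1\}$ with an edge
attached at a vertex, and collapse this edge.  To form $W_j$ from
$W_{j-1}$, pick $v\in D(g_j)$ and add $L\times\{g_j\}$, together with
an edge from the base vertex to $(v,g_j)$.  Map $L\times\{g_j\}$ by
$i_{g_j}$, and map the new edge to a path in the connected complex
$K_{j-1}$ that ends at $i_{g_j}(v)\in K_{j-1}\cap L_{g_j}$.  The gluing
lemma shows that $W_j\to K_j$ is a homotopy equivalence.  The union of
these maps induces isomorphisms on homotopy groups, so Whitehead's
theorem completes the proof.
\end{proof}

\section{The homotopy type of a level set}\label{seclevel}

Let $X$ be the universal cover of $\ttt_L$, with vertex set $A$.  Lift
$l$ to $f:X\to\rr$ with $f(1)=0$.  On $A$, this height function is the
homomorphism to $\zz$ that sends each generator to~$1$, and its kernel
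is by definition $BB_L$.  The level set $\hY=f^{-1}(\half)$ covers $Y$,
with $BB_L$ acting freely and transitively on each fibre.

For $g\in A$ and a simplex $\sigma$, let $x\mapsto g\cdot x$ be the
lift to $X$ of $\rr^\sigma\to\ttt^\sigma$ that sends $0$ to $g$.  It is
an embedding, since $\zz^\sigma$ embeds in $A$, and
$f(g\cdot x)=f(g)+\sum_v x_v$.  Its image is the \emph{sheet} with
vertex set $gA_\sigma$.  For $c\in\cC$, let $F(c)$ be the intersection
of $\hY$ with the sheet whose vertex set is $c$.  This is an affine
hyperplane in the sheet, and so it is contractible.

The cells of $\hY$ are slices of cubes of positive dimension, and they
make $\hY$ a regular CW-complex in which each $F(c)$ is a subcomplex.
Each such cube lies in a unique sheet of its own dimension, and this
sheet is contained in every other sheet that contains the cube.  Thus
each cell $e$ of $\hY$ determines a coset $c(e)\in\cC$ such that
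\begin{equation}\label{eqleast}
e\subseteq F(c)\iff c(e)\subseteq c.
\end{equation}

The \emph{shadow} of $g\in A$ is the map
\[\hs_g:L\to\hY,\qquad \hs_g(x)=g\cdot\bigl((\half-f(g))\,x\bigr).\]
It is a lift of $s_{f(g)}$.  The group $BB_L$ permutes the elements of
height $n$ freely and transitively, so their shadows are exactly the
lifts of $s_n$, each occurring once.  In other words,
\begin{equation}\label{eqpull}
L\times\{g\in A:f(g)=n\}\ \hbox{ is the pullback of }\ \hY\to Y\
\hbox{ along }s_n.
\end{equation}

\begin{proposition}\label{proplevel}
There is a homotopy equivalence $w:W\to\hY$ such that
$w(x,g)=\hs_g(x)$ for all $(x,g)\in L\times A$.
\end{proposition}

\begin{proof}
For $c\in\cC$, let $\Delta(c)\subseteq|\cC|$ be the cone spanned by the
cosets contained in $c$.  Lemma~\ref{lemcarrier} provides a map
$\phi:|\cC|\to\hY$ that sends each chain with largest coset $c$ into
$F(c)$, and a map $\psi:\hY\to|\cC|$ that sends each cell $e$ into
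$\Delta(c(e))$.  Using~\eqref{eqleast}, we see that
\[\phi(\Delta(c))\subseteq F(c),\qquad \psi(F(c))\subseteq\Delta(c)
\qquad\hbox{for all }c\in\cC.\]
So $\phi\psi$ and the identity both send each $e$ into $F(c(e))$, while
$\psi\phi$ and the identity both send each chain with largest coset $c$
into $\Delta(c)$.  By Lemma~\ref{lemcarrier}, $\phi$ is a homotopy
equivalence.  Similarly $\phi i_g$ is homotopic to $\hs_g$, since both
send each simplex $\sigma$ into $F(gA_\sigma)$.  Compose $\phi$ with
the map of Proposition~\ref{propshell}, and adjust the result using the
homotopy extension property of $(W,L\times A)$.
\end{proof}

\section{Coverings of the level set}\label{seccover}

\begin{proof}[Proof of Theorem~\ref{thmwedge}]
By Proposition~\ref{proplevel}, $\hY$ is connected, and $w$ identifies
its fundamental group with a free product of copies $\Pi_g$ of
$\pi_1(L)$, one for each $g\in A$.  By~\eqref{eqpull} and homotopy
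lifting, the loops in $Y$ that are freely homotopic to $s_n\circ\gamma$
are exactly the projections of the loops in $\hY$ that are freely
homotopic to some $\hs_g\circ\gamma$ with $f(g)=n$.  Hence $N_S$ lies
in $\pi_1(\hY)$, where it is the normal closure of the factors $\Pi_g$
with $f(g)\in S$.  So $Y_S$ is a regular covering of $\hY$, with deck
group
\begin{equation}\label{eqfree}
\pi_1(\hY)/N_S\;\cong\;\mathop{\ast}_{f(g)\notin S}\Pi_g.
\end{equation}

Let $W_S\to W$ be the pullback of this covering along $w$.  Then
$W_S\to Y_S$ is a homotopy equivalence.  By~\eqref{eqpull}, the part of
$W_S$ above $L\times\{g:f(g)=n\}$ is $\cL_n$, and it maps to $Y_S$ by
the projection.  The map from $\Pi_g$ to the group~\eqref{eqfree} is
trivial if $f(g)\in S$ and injective otherwise.  This proves part~1.

Call the components of the $\cL_n$ \emph{pieces}.  Let
$\Theta\subseteq W_S$ be the connected graph made up of a maximal tree
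in each piece and all the edges that lie in no piece.  Then $W_S$ is
formed by gluing each piece to $\Theta$ along a tree, so $\pi_1(W_S)$
is the free product of $\pi_1(\Theta)$ and the fundamental groups of
the pieces.  But $\pi_1(W_S)=N_S$ is generated by loops that are freely
homotopic into pieces.  Therefore $\Theta$ is a tree.  Collapsing it
shows that $W_S$ is homotopy equivalent to the wedge of the pieces, and
that their inclusions induce a direct sum decomposition of $H_k(W_S;R)$
for $k\geq1$.  The resulting isomorphism in part~2 is
$RG_L(S)$-linear, because the projections $\cL_n\to Y_S$ are
equivariant.
\end{proof}

\section{Finiteness properties of $G_L(S)$}\label{secfin}

\begin{proof}[Proof of Theorem~\ref{thmb}]
We treat the two versions together.  If (a) holds, then $Y_S$ is
$R$-acyclic (resp.~$(d-1)$-$R$-acyclic) by Theorem~\ref{thmwedge},
which gives~(b).  The implications
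(b)$\Rightarrow$(c)$\Rightarrow$(e) and (d)$\Rightarrow$(e) are
immediate.  Moreover (a) implies~(d): it implies~(e), and the action of
$\pi_1(L)$ on $\wL$ shows that $\pi_1(L)$ is $FH(R)$ (resp.~$FH_d(R)$).

It remains to show that (e) implies~(a).  Suppose that (e) holds and
(a) fails, and let $k\geq1$ be least such that $H_k(L;R)$ or
$H_k(\wL;R)$ is non-zero.  In the second version $k\leq d-1$, so in
either version $G_L(S_0)$ is $FP_{k+1}(R)$.  By Theorem~\ref{thmwedge},
$Y_{S_0}$ is $(k-1)$-$R$-acyclic, and so $H_k(Y_{S_0};R)$ is a finitely
generated module by Lemma~\ref{lemfg}.  But this module is the direct
sum of the submodules $H_k(\cL_n;R)$, and these are non-zero for all
$n\in S_0$ or for all $n\notin S_0$.  A finitely generated module is
not a direct sum of infinitely many non-zero submodules.
\end{proof}

\section{Presentations for $G_L(S)$}\label{secpres}

Write $S-m$ for the translate $\{n-m:n\in S\}$.

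\begin{proposition}\label{proppres}
If $m\in S$, then $P_L(\Gamma,S-m)$ presents $G_L(S)$.  For each
$n\in\zz$ and each directed edge loop $\gamma$, the word
$\gamma^{[n-m]}$ represents the conjugacy class of $s_n\circ\gamma$.
\end{proposition}

\begin{proof}
Let $M$ be the mapping cone of $s_m:L\to Y$, based at its apex, so that
$\pi_1(M)=G_L(\{m\})$.  It is the union of the mapping cones $M^\sigma$
of the maps $\sigma\to Y^\sigma$; these are subcomplexes once $L$ is
subdivided to make $s_m$ cellular.  The inclusion $Y^\sigma\to
M^\sigma$ is a homotopy equivalence.  Measuring the displacement of a
lifted loop in $\rr^\sigma$ identifies $\pi_1(M^\sigma)$ with the group
$B_\sigma$ of vectors in $\zz^\sigma$ whose coordinates sum to zero.
Since $M^\sigma\cap M^\tau$ is either $M^{\sigma\cap\tau}$ or the apex,
van Kampen's theorem shows that $\pi_1(M)$ is the colimit of the groups
$B_\sigma$ under inclusion.

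Let the directed edge $(u,v)$ stand for the vector $u-v$.  We claim
that the directed edges of $\sigma$, with their edge and triangle
relations, present $B_\sigma$.  The relations certainly hold.  Fix
$o\in\sigma$, and put $e_v=(v,o)$ for the other vertices $v$ of
$\sigma$.  The two relations for the triangle $u,v,o$ say that
$(u,v)=e_ue_v^{-1}=e_v^{-1}e_u$.  So the $e_v$ commute and generate the
presented group.  They map to a basis of $B_\sigma$, which proves the
claim.  It follows that $\pi_1(M)$ is presented by the edge and
triangle relations of $L$.

For a vertex $v$, the space $Y^{\{v\}}$ is a single point, joined to
the apex by a line of the cone.  If $a=(u,v)$, closing up the path
$s_n\circ a$ with two such lines gives a loop in $M^{\{u,v\}}$.  This
loop is freely homotopic there to $s_n\circ a$ followed by the reverse
of $s_m\circ a$, which has displacement
\[(\half-n)(v-u)-(\half-m)(v-u)=(n-m)(u-v).\]
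So the loop represents $a^{n-m}$, and $s_n\circ\gamma$ represents the
conjugacy class of $\gamma^{[n-m]}$.  As $\Gamma$ normally generates
$\pi_1(L)$, the group $G_L(S)$ is the quotient of $\pi_1(M)$ by these
elements for $n\in S$ and $\gamma\in\Gamma$.
\end{proof}

\begin{corollary}\label{correl}
If $0\in S$ and the directed edge loop $\gamma$ is not null-homotopic,
then $S=\{n\in\zz:\gamma^{[n]}=1\hbox{ in }G_L(S)\}$.
\end{corollary}

\begin{proof}
The relation holds if and only if $s_n\circ\gamma$ lifts to a loop in
$Y_S$, that is, if and only if $\gamma$ lifts to a loop in $\cL_n$.
Now apply part~1 of Theorem~\ref{thmwedge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
Part~2 is the case $m=0$ of Proposition~\ref{proppres}.  The
proposition also shows that $G_L(S)\cong G_L(S-m)$ for $m\in S$, and
$G_L(\emptyset)=\pi_1(Y)$ is finitely presented.  So for the other
parts we may assume that $0\in S$.  Let $\Phi$ be the free group on the
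directed edges of $L$.  By Corollary~\ref{correl}, the kernel of
$\Phi\to G_L(S)$ determines $S$.

There are only countably many homomorphisms from $\Phi$ to a given
countable group.  Each isomorphism class therefore arises from only
countably many sets $S$, which gives part~1.

If $S$ is finite, so is $P_L(\Gamma,S)$.  Conversely, if $G_L(S)$ is
finitely presented, then finitely many of the relators of
$P_L(\Gamma,S)$ normally generate the kernel of $\Phi\to G_L(S)$.  This
kernel is then the same as for some finite $S'$ with $0\in S'\subseteq
S$, and so $S=S'$.  This gives part~3.

Higman's theorem~\cite{higman} says that a finitely generated group
embeds in a finitely presented group if and only if it has a
recursively enumerable set of defining relators.  Equivalently, the
words in a finite generating set that represent the identity form a
recursively enumerable set.  If $S$ is recursively enumerable, then so
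are the relators of $P_L(\Gamma,S)$.  If the words representing the
identity are recursively enumerable, then so is $S$, by
Corollary~\ref{correl}.  This gives part~4.
\end{proof}

\section{$G_L(S)$ as a group of deck transformations}\label{secbranch}

Here we check that Definition~\ref{defgroup} gives the groups
of~\cite{leary}.  Nothing above depends on this section.  If $L$ is a
point then both definitions give the trivial group, so we exclude this
case.  Let
\[Q=X/BB_L=\{(y,r)\in\ttt_L\times\rr : l(y)=r\bmod\zz\}.\]
Let $U\subseteq Q$ be the complement of the vertices $q_n=(0,n)$, and
identify $Y$ with the subset $r=\half$ of $U$.  The link of each $q_n$
is
\[\sss(L)=\{z\in\rr^V:(|z_v|)_{v\in V}\in L\},\]
which retracts onto $L$ by $\mu(z)=(|z_v|)_{v\in V}$.  Each vertex $-v$
is adjacent to a vertex of $L$, so $\sss(L)$ is connected, and hence so
is $U$.  The pullback $\sss(\wL)$ of $\wL$ along $\mu$ is the covering
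of $\sss(L)$ with fundamental group $\ker\mu_*$.

In \cite[theorem~9.1]{leary}, $G_L(S)$ is defined as the deck group of
a regular branched covering $X^{(S)}\to Q$ with the following
properties.
\begin{itemize}
\item[$(*)$] $X^{(S)}$ is simply-connected, and branching occurs only
at vertices.  At a vertex above $q_n$, the map of links is an
isomorphism if $n\in S$, and is $\sss(\wL)\to\sss(L)$ if $n\notin S$.
\end{itemize}

\begin{proposition}\label{propbranch}
A regular branched covering satisfying $(*)$ exists.  For any such
covering, the deck group is $\pi_1(Y)/N_S$ and the preimage of $Y$
is~$Y_S$.
\end{proposition}

\begin{proof}
Let $J_S$ be the subgroup of $\pi_1(U)$ normally generated by
$\pi_1(\sss(L))$ at each $q_n$ with $n\in S$, and by $\ker\mu_*$ at
each other $q_n$.  Given a covering as in~$(*)$, van Kampen's theorem
shows that the fundamental group of the preimage of $U$ is normally
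generated by loops in the vertex links.  It therefore equals $J_S$, and
the deck group is $\pi_1(U)/J_S$.

To compare this group with ours, consider
\[Z=\{(y,r,x)\in Q\times L : y\in\ttt^\sigma\hbox{ and }x\in\sigma
\hbox{ for some simplex }\sigma\},\]
and let $Z_n=\{q_n\}\times L\subseteq Z$.  For $0\neq y\in\ttt_L$, let
$\mu(y)\in L$ have coordinates proportional to the distances of the
$y_v$ from $0$ in $\rr/\zz$.  On a small sphere about $q_n$ this is the
map $\mu$ above.  Sliding $x$ linearly to $\mu(y)$ deformation retracts
the part of $Z$ above any subset of $U$ onto a copy of that subset.
Shrinking $y$ to $0$ deformation retracts the part above a small ball
about $q_n$ onto $Z_n$.  Under these equivalences, the inclusion of the
part above the punctured ball becomes $\mu:\sss(L)\to L$.  As $\mu_*$
is onto, van Kampen's theorem gives $\pi_1(Z)=\pi_1(U)/J_\emptyset$,
and killing $\pi_1(Z_n)$ for all $n\in S$ yields $\pi_1(U)/J_S$.

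On the other hand, the homotopy
\[(y,r,x)\mapsto\bigl(y+t(\half-r)x,\ r+t(\half-r),\ x\bigr),
\qquad 0\leq t\leq1,\]
deformation retracts $Z$ onto the part above $Y$, which in turn
deformation retracts onto~$Y$.  The composite retraction restricts to
$s_n$ on $Z_n$.  Hence the inclusion $Y\subseteq U$ induces an
isomorphism $\pi_1(Y)/N_S\cong\pi_1(U)/J_S$, which proves the second
claim.

For existence, take the covering of $U$ with fundamental group $J_S$.
The homomorphism $\pi_1(\sss(L))\to\pi_1(U)/J_S$ at $q_n$ is induced by
$s_n\circ\mu$, up to conjugacy.  By part~1 of Theorem~\ref{thmwedge},
it is trivial for $n\in S$ and has kernel $\ker\mu_*$ otherwise.
Filling in one vertex for each component of the preimage of each small
punctured ball now gives a covering that satisfies~$(*)$.
\end{proof}

\section{Closing remarks}\label{secclose}

Since $\pi_1(Y)/\pi_1(\hY)=BB_L$, equation~\eqref{eqfree} shows that
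$G_L(\zz)=BB_L$, and that the kernel of $G_L(S)\to BB_L$ is a free
product of copies of $\pi_1(L)$, indexed by the elements of $A$ whose
height is not in $S$.  The description of $\pi_1(\hY)$ that lies behind
this is of the type first found by Cohen and Lyndon for one-relator
groups~\cite{CL}.

In \cite[section~20]{leary} the level sets of $X^{(S)}$ are shown to be
wedges of copies of $L$ and $\wL$ when $\pi_1(L)$ is finite, and it is
suggested that this hypothesis should be unnecessary.
Theorem~\ref{thmwedge} and Proposition~\ref{propbranch} confirm this
for the level set at height~$\half$.  We have not treated the preimages
of general intervals, nor the cohomology computations and Poincar\'e
duality groups of \cite[sections 16--18]{leary}.

\end{document}
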